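\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{On the Exact Entropy Production for the Kac Master Equation in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Villani's conjecture on the entropy production of the Kac master equation was recently proved by Gao, Wang and Xia for one dimensional velocities and uniform collision angles. We prove it in every dimension and for every angular kernel of finite entropy, and we find the exact constant for all large $N$. For $N$ particles in $\R^d$, $d\ge2$, whose collisions conserve momentum and energy, it is $2(d-1)/(d(N-1)-1)$. For $d=1$ it is $2/(N-1)$. In both cases it does not depend on the kernel. We also find the exact order in $N$ for hard potentials, which is $N^{-1/2}$ for hard spheres.
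\end{abstract}

\tableofcontents

\section{Introduction}

Kac \cite{Kac} modelled a spatially homogeneous gas by $N$ scalar velocities which undergo random binary collisions. McKean \cite{McKean} extended the model to velocities in $\R^d$ and to collisions which conserve momentum as well as energy. We treat the two models together. The phase space $\Omega_N$ is the sphere of radius $\sqrt N$ in
\[
V_N=\R^N\quad(d=1),\qquad V_N=\Big\{v\in(\R^d)^N:\ \sum_i v_i=0\Big\}\quad(d\ge2),
\]
with its uniform probability measure $\sigma$. Its dimension is
\[
n=n_N=N-1\quad(d=1),\qquad n=n_N=d(N-1)-1\quad(d\ge2).
\]
Put $p=n_2$, so that $p=1$ if $d=1$ and $p=d-1$ otherwise. For a pair $i<j$ define $R_{ij}\ge0$ and $\omega\in\Sp^p$ by
\[
(v_i,v_j)=R_{ij}\,\omega\quad(d=1),\qquad v_i-v_j=\sqrt2\,R_{ij}\,\omega\quad(d\ge2).
\]
A collision replaces $\omega$ by a random $\omega'$ with law $b(\omega\cdot\omega')\,d\omega'$, where $d\omega'$ is the uniform probability measure. It preserves $R_{ij}$, the other velocities and, if $d\ge2$, the sum $v_i+v_j$. Let $B_{ij}$ be the corresponding Markov operator. Our only assumption on the probability density $b$ is
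\[
h_b=\int_{\Sp^p}b(\omega\cdot\omega')\log b(\omega\cdot\omega')\,d\omega'<\infty .
\]
The master equation is
\begin{equation}\label{master}
\frac{\partial F}{\partial t}=\mathcal GF,\qquad \mathcal G=\frac{2}{N-1}\sum_{i<j}R_{ij}^{\gamma}\,(B_{ij}-I),\qquad 0\le\gamma\le1 .
\end{equation}
The exponent $\gamma=0$ describes Maxwellian molecules, and $d=3$, $\gamma=1$, $b\equiv1$ describes hard spheres. Kac's original equation is the case $d=1$, $\gamma=0$, $b\equiv1$.

For Maxwellian molecules in one and three dimensions the spectral gap is known to be bounded below uniformly in $N$ \cite{Jan,CCL,CGL,Caputo}. A measure of the distance to equilibrium which is better suited to large systems is the entropy $H(F)=\int F\log F\,d\sigma$. Its rate of decrease along \eqref{master} is $D(F)=-\int\log F\,\mathcal GF\,d\sigma$, and the \emph{entropy production} is
\[
\Gamma_N=\inf\frac{D(F)}{H(F)},
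\]
the infimum being over permutation symmetric probability densities with $0<H(F)<\infty$.

For Kac's original equation Villani \cite{Villani} proved $\Gamma_N\ge2/(N-1)$ and conjectured that $\Gamma_N=O(1/N)$. Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCLLV} showed that $\Gamma_N\to0$. Einav \cite{Einav1} obtained
\[
\Gamma_N\le \frac{C_\beta\log N}{N^{1-2\beta}},\qquad 0<\beta<\tfrac16,
\]
and asked what happens under a bound on the fourth moment, and for more complicated interactions. Gao, Wang and Xia \cite{GWX} have now shown that $\Gamma_N=2/(N-1)$ for every $N\ge2$.

Less is known about the other models. For $d\ge2$, $\gamma=0$ and $b\equiv1$, Einav \cite{Einav2} proved $\Gamma_N\le C_\eta N^{-\eta}$ for each $\eta<1$, and we know of no earlier lower bound. Villani's proof rests on the fact that the directions in which collisions move a configuration span the tangent space of $\Omega_N$. When momentum is conserved this fails at every configuration of $N\ge3$ collinear velocities. For $d=1$, lower bounds with the rates $(1+R_{ij}^2)^{\gamma/2}$ are given in \cite{Villani,CCE}.

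Our main result is the following.

\begin{thm*}
Let $d\ge1$ and $h_b<\infty$.

$(i)$ If $\gamma=0$, there is $N_0=N_0(d,b)$ such that for all $N\ge N_0$
\[
\Gamma_N=\frac{2p}{n_N}=
\begin{cases}\dfrac{2}{N-1},&d=1,\\[3mm] \dfrac{2(d-1)}{d(N-1)-1},&d\ge2.\end{cases}
\]

$(ii)$ There is $c=c(d,b)>0$ such that for all $0\le\gamma\le1$ and all $N\ge2$
\[
c\,N^{\gamma/2-1}\le\Gamma_N\le\frac{2p}{n_N}\,N^{\gamma/2}.
\]
The lower bounds hold also without the symmetry assumption.
\end{thm*}

(These are Theorems \ref{thm:exact} and \ref{thm:order} of Section \ref{sec:main}.) For instance, $\Gamma_N=4/(3N-4)$ for a large number of Maxwellian molecules in $\R^3$. Some restriction on $N$ is unavoidable in $(i)$, as we explain in Section \ref{sec:final}.

The upper bound comes from densities concentrated near a configuration in which one particle has all the energy it can have. These are the configurations used in \cite{GWX}, and earlier by Carlen, Lieb and Loss \cite{CLL} for the subadditivity of entropy on the sphere. Such a density is localized in $n$ directions. The fast particle collides at rate $2$, and a collision removes the localization in $p$ directions, whence the ratio $2p/n$. Most of the paper is devoted to showing that nothing does better. We cut the phase space according to the energy of the fastest particle. If that energy is a small fraction of the total, the ratio is much larger than $2p/n$. If it is an intermediate fraction, we gain a fixed factor. If it is nearly everything, we obtain the exact constant with a surplus of order $N\log N$, which pays for the cutting.

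Section \ref{sec:local} introduces the local entropies with which we work. Section \ref{sec:defect} contains a general theorem which reduces an entropy inequality, with no loss in the constant, to densities far from equilibrium. Section \ref{sec:three} studies groups of three particles, and Section \ref{sec:conc} studies densities with concentrated energy. The main result is proved in Section \ref{sec:main}. Section \ref{sec:final} discusses moment conditions and what remains open, and three elementary computations are left to the Appendix.

\section{The Local Entropies}\label{sec:local}

Unless we say otherwise, $c$ and $C$ are positive constants which depend only on $d$ and $b$, and integrals are with respect to $\sigma$. A density is a probability density. It is \emph{regular} if it is bounded above and below by positive constants. We write $[N]=\{1,\dots,N\}$, $\log_+=\max(\log,0)$, and $\avg$ for an arithmetic mean.

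For $A\subset[N]$ let $P_A$ be the orthogonal projection of $V_N$ onto the vectors supported in $A$, and let $R_A=|P_Av|$. Thus $R_A^2=\sum_{i\in A}|v_i-\bar v_A|^2$, where $\bar v_A=0$ if $d=1$ and $\bar v_A=\avg_{i\in A}v_i$ if $d\ge2$. Fixing the velocities outside $A$ determines a sphere of radius $R_A$ and dimension $n_{|A|}$, a rescaled copy of $\Omega_{|A|}$. We call it an \emph{$A$-fibre}, and we denote the average over it by $Q_A$. The energy $\sum_{i\in A}|v_i|^2$ is constant on $A$-fibres. For bounded $G\ge0$ and regular $F$ set
\[
\ent_AG=Q_A(G\log G)-Q_AG\log Q_AG,\qquad \dis_{ij}F=Q_{ij}\big[(F-B_{ij}F)\log F\big].
\]
These functions are nonnegative and constant on fibres. We also put $S_A=S_A(G)=\int\ent_AG$ and $\Ent(G)=S_{[N]}(G)$. Then $\Ent(G)=S_A(G)+\Ent(Q_AG)$, and
\[
D(F)=\frac2{N-1}\sum_{i<j}\int R_{ij}^\gamma\dis_{ij}F .
\]
When a bounded density $G$ is given, $\E$ is the expectation under $G\sigma$ and $h(\cdot)$ is the differential entropy.

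We shall use three standard facts about entropy. First, if $G_s=G\one_{X_s}$ for a finite partition $(X_s)$ of $\Omega_N$, then
\begin{equation}\label{split}
H(G)\le\sum_s\Ent(G_s),\qquad \sum_s\ent_AG_s\le\ent_AG+(\log k)\,Q_AG,
\end{equation}
where $k$ is the number of cells which meet the fibre. Second, if $w\ge0$ is bounded and constant on $ij$-fibres, the variational formula for entropy shows that
\begin{equation}\label{var}
Q_{ij}e^g\le C\quad\Longrightarrow\quad\int w\ent_{ij}G\ge\E\big[w\,(g-\log C)\big].
\end{equation}
Third, suppose that the law of $\Xi$ has relative entropy $\mathcal D$ with respect to a probability measure $\nu$, and that $f(\Xi)$ has Lebesgue density $q$ under $\nu$. Since relative entropy decreases under maps,
\begin{equation}\label{dp}
-h(f(\Xi))\le\mathcal D+\E\log q(f(\Xi)).
\end{equation}

The following lemma bounds the entropy of one velocity by local entropies. The computation in it is the one behind Carleman's representation of the collision operator \cite{Carleman}.

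\begin{lem}\label{lem:one}
Let $N\ge3$, let $G$ be a bounded density and let $i\ne j$.

$(i)$ If $d=1$, then $-h(v_i)\le S_{ij}-\E\log|v_j|$.

$(ii)$ If $d\ge2$, $j\in A$, $i\notin A$ and $|A|=2$, then
\[
-h(v_i)\le C(S_{ij}+S_A+1)-\E\log\big(R_AR_{ij}^{d-1}\big).
\]

$(iii)$ If $d\ge2$, $j\in A$, $i\notin A$ and $|A|=3$, then
\[
-h(v_i)\le S_{ij}+S_A-\E\log\big(|v_j-v_j'|\,R_AR_{ij}^{d-2}\big)+C .
\]
Here $v$ and $v'$ have law $G\sigma$, lie on the same $ij$-fibre, and are independent given that fibre.
\end{lem}

\begin{proof}
Conditioning decreases $h$. For $(i)$ we condition on the $ij$-fibre and use \eqref{dp}. Under the uniform measure on this circle, $v_i$ has density $1/(\pi|v_j|)$.

Let $d\ge2$, and let $y$ be the collection of velocities outside $A$, which includes $v_i$. We have $-h(v_i)=-h(v_i')\le-h(v_i'\mid y)$. Write
\[
v_i'=v_i+se,\qquad e\in\Sp^{d-1},\qquad s=(v_j-v_i)\cdot e,
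\]
choosing the sign of $e$ by a fair coin. If $\vartheta$ is the angle between $e$ and $v_j-v_i$, then $|s|=|v_j-v_j'|=\sqrt2R_{ij}|\cos\vartheta|$. A uniformly distributed $\omega'$ corresponds to an $e$ with density $c_d|\cos\vartheta|^{d-2}$.

Given $y$, let $\nu$ be the law under which $v$ is uniform on its $A$-fibre and $e$ is independent and uniform. By the chain rule, the relative entropy of $(v,e)$ with respect to $\nu$, averaged over $y$, is
\[
\mathcal D=S_A+S_{ij}+(d-2)\,\E\log|\cos\vartheta|+\log c_d .
\]
Put $m=|A|$. Under $\nu$ and given $e$, we have $s=(\bar v_A-v_i)\cdot e+\sqrt{1-1/m}\,R_A\zeta$, where $\zeta$ is one coordinate of a uniform point of $\Sp^{n_m}$. In polar coordinates around $v_i$, the $\nu$-density of $v_i'$ is therefore at most
\[
C\,R_A^{-1}|s|^{1-d}(1-\zeta^2)^{(n_m-2)/2}.
\]
If $m=3$, then $n_m\ge3$ and the last factor is at most $1$, so \eqref{dp} gives $(iii)$. If $m=2$, that factor is at most $(1-\zeta^2)^{-1/2}$. The functions $(1-\zeta^2)^{-1/4}$ and $|\cos\vartheta|^{-1/2}$ have bounded $\nu$-integrals. By the variational formula, the expectation of the logarithm of each is at most $\mathcal D+C\le S_A+S_{ij}+C$. Now \eqref{dp} gives $(ii)$.
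\end{proof}

\section{Removing the Defect}\label{sec:defect}

Our estimates will contain additive errors. For diffusions such errors are usually removed by Rothaus' lemma \cite{Rothaus}, at some cost in the constant. We need a tool for jump processes which costs nothing. The proof below produces a subsolution of the Euler--Lagrange equation by an ordering argument in the style of Brezis and Browder \cite{BB}, and then tests it against its own powers, as in Moser's iteration. Extremal functions are used for related entropy inequalities in \cite{CS}.

Call a density $G$ \emph{uneven} if $\sigma(G\le\frac12)\ge\frac12$.

\begin{thm}\label{thm:defect}
On a probability space $(\Omega,\sigma)$ let $\cL f(x)=\int(f(x)-f(y))\,k(x,dy)$, where $k\ge0$, $\sup_xk(x,\Omega)<\infty$, and $\sigma(dx)k(x,dy)$ is symmetric. Put
\[
\cE(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))\,\sigma(dx)k(x,dy),
\]
which equals $\int g\,\cL f$ for bounded $f,g$. Let $\kappa>0$. If
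\[
\cE(G,\log G)\ge\kappa\,(H(G)+2)
\]
for every regular uneven density $G$, then $\cE(F,\log F)\ge\kappa H(F)$ for every density $F$.
\end{thm}

\begin{proof}
Let $\mathcal C$ be the set of bounded functions $g\ge0$ which vanish on a set of measure at least $\frac12$. If $g\in\mathcal C$ and $\int e^g=3$, then $e^g/3$ is uneven. As $\log3<2$, the hypothesis gives
\begin{equation}\label{strict}
\cE(e^g,g)>\kappa\int ge^g .
\end{equation}
We claim that every $g\in\mathcal C$ satisfies
\[
\text{(a)}\ \ \cE(g,g)\ge\kappa\int g^2,\qquad\qquad
\text{(b)}\ \ \cE(e^g,g)\ge\kappa\int(ge^g-e^g+1)\ \ \text{if}\ \int e^g\le3 .
\]
Suppose that one of these fails at $g_0$, and let $\Phi(g)$ be its left side minus its right side. The set
\[
\mathcal K=\{g:\ 0\le g\le g_0,\ \Phi(g)\le\Phi(g_0)\}
\]
is closed under decreasing limits. Choose $g_{m+1}\in\mathcal K$ below $g_m$, with integral within $2^{-m}$ of the infimum over all such choices. The limit $g$ is a minimal element of $\mathcal K$, and $g\neq0$ because $\Phi(g_0)<0=\Phi(0)$. By minimality, $\Phi(g-\epsilon g\one_X)\ge\Phi(g)$ for every measurable $X$ and $0<\epsilon<1$. Differentiating at $\epsilon=0$ we get, almost everywhere on $\{g>0\}$,
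\[
\cL g\le\kappa g\quad\text{in case (a)},\qquad e^g\cL g+\cL e^g\le\kappa ge^g\quad\text{in case (b)}.
\]
These inequalities also hold on $\{g=0\}$, where $g$ takes its minimum. Choose $\alpha>0$ with $\int e^{\alpha g}=3$. In case (b) we have $\alpha\ge1$, and so $\cE(e^g,e^{(\alpha-1)g})\ge0$. Multiply the first inequality by $e^{\alpha g}$, or the second by $e^{(\alpha-1)g}$, and integrate. In both cases $\cE(e^{\alpha g},g)\le\kappa\int ge^{\alpha g}$. This contradicts \eqref{strict} for $\alpha g$, and the claim follows.

Let $F$ be a regular density with median $\mu$. If $\mu\le\frac12$, then $F$ is uneven and there is nothing to prove. Otherwise put $f_+=\max(F/\mu,1)$ and $f_-=\min(F/\mu,1)$. Both $\log f_+$ and $1-f_-$ belong to $\mathcal C$, and $\int f_+\le1+1/\mu\le3$. The function $\varphi(x)=x\log x-x+1$ is at most $(1-x)^2$, so (a) and (b) give
\[
\frac{\kappa}{\mu}H(F)\le\kappa\int\varphi(F/\mu)\le\kappa\int\varphi(f_+)+\kappa\int(1-f_-)^2\le\cE(f_+,\log f_+)+\cE(f_-,f_-).
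\]
Since $f_-\le1$, we have $\cE(f_-,f_-)\le\cE(f_-,\log f_-)$. Since $f_\pm$ are nondecreasing functions of $F$, we have $\cE(f_+,\log f_+)+\cE(f_-,\log f_-)\le\mu^{-1}\cE(F,\log F)$. This settles the regular case. For general $F$, truncate it from above and below, which does not increase $\cE(F,\log F)$, and use Fatou's lemma.
\end{proof}

As a first application we compare the dissipation of a pair with its local entropy. Apart from the symmetry of $B_{ij}$, the lower bounds use $b$ only through this lemma.

\begin{lem}\label{lem:two}
For regular $F$ we have $\dis_{ij}F\ge\ent_{ij}F-h_b\,Q_{ij}F$ and $\dis_{ij}F\ge c\ent_{ij}F$.
\end{lem}

\begin{proof}
By homogeneity it suffices to consider a regular density $f$ on $\Sp^p$ and the operator $B$ with kernel $b$. We have $\int Bf\log f\le H(Bf)$, and $H(Bf)\le h_b$ by convexity. Hence $\int(f-Bf)\log f\ge H(f)-h_b$, which is the first inequality.

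By the Funk--Hecke formula, the eigenvalues of $B$ on nonconstant spherical harmonics are less than $1$. They tend to $0$ because $b$ is integrable. So $I-B$ has a spectral gap, and for uneven $f$
\[
\int(f-Bf)\log f\ge4\int(\sqrt f-B\sqrt f)\sqrt f\ge c\operatorname{Var}\sqrt f\ge c' .
\]
Together with the first inequality, this verifies the hypothesis of Theorem \ref{thm:defect} for some $\kappa>0$.
\end{proof}

\section{Three Particles}\label{sec:three}

Pair fibres degenerate at collinear configurations, but fibres of triples do not. We therefore first control a triple by its pairs, and then control the whole system by its triples. A reduction to three particles was used for the spectral gap by Caputo \cite{Caputo}.

\begin{lem}\label{lem:three}
Let $|A|=3$. For every bounded density $G$ and every regular density $F$,
\begin{align}
S_A(G)&\le C\sum_{\{i,j\}\subset A}S_{ij}(G)+C,\label{three1}\\
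R_A\ent_AF&\le C\sum_{\{i,j\}\subset A}Q_A\big(R_{ij}\dis_{ij}F\big).\label{three2}
\end{align}
\end{lem}

\begin{proof}
Working on one fibre and rescaling, we may assume that $N=3$. Divide $\Omega_3$ into three cells according to which $R_{ij}$ is smallest. On the cell where it is $R_{23}$ we have $R_{12},R_{13}\ge c$, and also $|v_1|\ge1$ if $d=1$. Let $G$ be supported in this cell. By Lemma \ref{lem:marg}, the $\sigma$-density of $v_2$ is a constant multiple of $R_{13}^{p-1}$, so it is bounded below there. Applying Lemma \ref{lem:one}$(i)$ or $(ii)$ with $i=2$, $j=1$ and the pair $\{1,3\}$, we get
\[
H(G)=S_{13}+\Ent(Q_{13}G)\le S_{13}-h(v_2)+C\le C(S_{12}+S_{13}+1).
\]
The other cells are symmetric. By \eqref{split}, every bounded density satisfies
\begin{equation}\label{three3}
H(G)\le C\sum_{i<j}\int R_{ij}\ent_{ij}G+C,
\end{equation}
and \eqref{three1} follows.

For \eqref{three2} we apply Theorem \ref{thm:defect} to $\cL=\sum_{i<j} R_{ij}(I-B_{ij})$. In view of \eqref{three3} and Lemma \ref{lem:two}, it is enough to show that $\sum_{i<j}\int R_{ij}\ent_{ij}G$ is bounded away from zero for regular uneven $G$. Suppose it tends to zero along a sequence $G_k$. By \eqref{three3} this sequence is uniformly integrable. Pinsker's inequality on fibres gives $\int R_{ij}|G_k-Q_{ij}G_k|\to0$, and then uniform integrability gives $\|G_k-Q_{ij}G_k\|_1\to0$. Hence $\|G_k-TG_k\|_1\to0$ for $T=Q_{23}Q_{12}Q_{23}$.

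For almost every starting point, $v_1$ has a density after the steps $Q_{23}$ and $Q_{12}$; see the proof of Lemma \ref{lem:one}. Thus the Markov operator $T$ has a kernel which is absolutely continuous with respect to $\sigma$. It therefore maps a weak-$*$ convergent sequence in $L^\infty$ to a bounded and almost everywhere convergent one. By truncation and uniform integrability, $(TG_k)$ is relatively compact in $L^1$, and so is $(G_k)$. Let $G$ be a limit point. It is invariant under every $Q_{ij}$, and $\|G-1\|_1\ge\frac14$.

But an invariant function is constant. Indeed, the heat flow of $\Omega_3$ commutes with the $Q_{ij}$, so we may assume that it is smooth. Its gradient $\xi$ is then orthogonal to all pair fibres. For $d=1$ this says that $v_i\xi_j=v_j\xi_i$. For $d\ge2$ it says that $\xi_i-\xi_j=\lambda_{ij}(v_i-v_j)$, and the three numbers $\lambda_{ij}$ agree if the velocities are not collinear. In both cases $\xi$ is parallel to $v$ almost everywhere, so $\xi=0$. This contradiction completes the proof.
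\end{proof}

The next proof is Villani's heat flow argument \cite{Villani}, applied to triples with the weight $R_A$. We use the logarithmic Sobolev inequality of Mueller and Weissler \cite{MW}: on a $k$-dimensional sphere of radius $R$ with its uniform probability measure, $\Ent(f)\le\frac{R^2}{2k}\int f|\nabla\log f|^2$.

\begin{lem}\label{lem:heat}
For $N\ge3$ and bounded $G\ge0$,
\[
\sum_{|A|=3}\int R_A\ent_AG\ge cN^{3/2}\Ent(G).
\]
\end{lem}

\begin{proof}
By approximation we may take $G$ smooth and positive. Let $G_t=e^{t\Delta}G$, where $\Delta$ is the Laplacian of $\Omega_N$, and let $\xi=\nabla\log G_t$. Since $Q_A$ is an average of rotations, $Q_AG_t$ also solves the heat equation. The function
\[
\phi_A=G_t\log\frac{G_t}{Q_AG_t}-G_t+Q_AG_t\ge0
\]
has fibre average $\ent_AG_t$ and satisfies
\[
(\partial_t-\Delta)\phi_A=-G_t\Big|\nabla\log\frac{G_t}{Q_AG_t}\Big|^2\le-G_t|\xi_A|^2 .
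\]
Here $\xi_A$ is the component of $\xi$ tangent to the $A$-fibre, so $|\xi_A|=|P_Av\wedge P_A\xi|/R_A$.

With $k=n_3$ we have $\Delta R_A=k/R_A-nR_A/N\le k/R_A$. This holds in the sense of distributions, as $\{R_A=0\}$ has codimension at least $3$. The logarithmic Sobolev inequality on fibres gives $\int k\phi_A/R_A\le\frac12\int R_AG_t|\xi_A|^2$. Using $R_A\le\sqrt N$ and Lemma \ref{lem:wedge}, we obtain
\[
-\frac{d}{dt}\sum_A\int R_A\phi_A\ge\frac1{2\sqrt N}\int G_t\sum_A|P_Av\wedge P_A\xi|^2\ge cN^{3/2}\int G_t|\xi|^2 .
\]
The last integral is $-\frac d{dt}\Ent(G_t)$. Integration over $0<t<\infty$ gives the result.
\end{proof}

\section{Concentrated Energy}\label{sec:conc}

In this section we allow errors of order $N$, but we keep track of the coefficients of the logarithms. Throughout, $G$ is a bounded density and $N$ is large. Put
\[
\kappa=\frac{p(N-1)}{n}\le1 .
\]
For $j\ne k$ let $\rho_{jk}=|v_j|$ if $d=1$ and $\rho_{jk}=|v_j-v_k|$ if $d\ge2$. Then $\rho_{jk}\le\sqrt2R_A$ whenever $j,k\in A$. We measure the clustering of the velocities by
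\[
\lambda_j=\avg_{k\ne j}\log_+\frac1{\rho_{jk}},\qquad \Lambda=\avg_j\lambda_j .
\]
Our first lemma reveals the velocities one at a time, as in the martingale method of Lu and Yau \cite{LY}.

\begin{lem}\label{lem:chain}
$\displaystyle H(G)\le n\,\E\Lambda+\frac CN\sum_{i<j}S_{ij}+CN$.
\end{lem}

\begin{proof}
Let $A_k=\{k,k+1,k+2\}$, and let $\pi_A$ and $Z_m$ be as in Lemma \ref{lem:marg}. By the chain rule,
\[
H(G)=S_{A_{N-2}}+\sum_{k=1}^{N-3}\Big(-h(v_k\mid v_1,\dots,v_{k-1})-\E\log\pi_{\{k,\dots,N\}}(v_k)\Big).
\]
The terms containing $\pi$ telescope to
\[
\log Z_N(\sqrt N)-\E\log Z_3(R_{A_{N-2}})\le CN-(n_3-1)\,\E\log R_{A_{N-2}} .
\]
In the other terms we condition further, on all velocities outside $A_k$. By \eqref{dp} and the bound $\pi_{A_k}\le CR_{A_k}^{-d}$,
\[
-h(v_k\mid v_1,\dots,v_{k-1})\le S_{A_k}-d\,\E\log R_{A_k}+C .
\]
The coefficients of the logarithms add up to $d(N-3)+n_3-1=n-1$. We average over all orderings of the particles, and use \eqref{three1} and $-\avg_{|A|=3}\log R_A\le\Lambda+C$.
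\end{proof}

For $1\le l\le N$ let
\[
X_l=\big\{v\in\Omega_N:\ R^2_{[N]\setminus\{l\}}<N/100\big\}.
\]
On $X_l$ we have $|v_l|^2>0.99(N-1)>N/2$ and $R_{lj}\ge c\sqrt N$ for all $j\neq l$. These sets are disjoint, and $X_l$ is a union of $ij$-fibres whenever $l\notin\{i,j\}$.

By a \emph{system of weights} we mean a family $(w_{ij})_{i<j}$ of functions with values in $[0,1]$ such that $w_{ij}$ is constant on $ij$-fibres and $\sum_{i<j}w_{ij}\le CN$. Since $\sum_{i<j}R_{ij}^2\le N^2$, two examples are
\[
w_{ij}=\min\big(1,200R_{ij}^2/N\big),\qquad \tilde w_{ij}=R_{ij}^4/N^2 .
\]

\begin{lem}\label{lem:hardy}
$\displaystyle\sum_{i<j}\int w_{ij}\ent_{ij}G\ge0.9\,pN\,\E\Lambda-CN$. If $G$ vanishes on $X_1\cup\dots\cup X_N$, then $0.9$ can be replaced by $1.8$.
\end{lem}

\begin{proof}
For $k\notin\{i,j\}$ take
\[
g=0.9\,p\Big(\log_+\frac{R_{ij}}{\rho_{ik}}+\log_+\frac{R_{ij}}{\rho_{jk}}\Big).
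\]
One of $\rho_{ik},\rho_{jk}$ is at least $R_{ij}/\sqrt2$, so Lemma \ref{lem:cap} gives $Q_{ij}e^g\le C$. We have $\log_+(R_{ij}/\rho)\ge\log_+(1/\rho)-\log_+(1/R_{ij})$ and $w_{ij}\log_+(1/R_{ij})\le C/N$. Apply \eqref{var} and average over $k$. For $d\ge2$ the missing term $k=i$ of $\lambda_j$ also costs at most $C/N$, because $\rho_{ji}=\sqrt2R_{ij}$. Summing over pairs, we find
\[
\sum_{i<j}\int w_{ij}\ent_{ij}G\ge0.9\,p\,\E\sum_j\lambda_j\sum_{i\ne j}w_{ij}-CN .
\]
If $j\in A$, then $\sum_{i\in A\setminus\{j\}}R_{ij}^2\ge R_A^2/2$. Take $A=[N]$. If no $w_{ij}$ with this $j$ equals $1$, we get $\sum_{i\ne j}w_{ij}\ge100$. If $w_{lj}=1$ for some $l$, the sum is at least $1$. If in addition $v\notin X_l$, the choice $A=[N]\setminus\{l\}$ shows that the remaining terms add up to at least $1$.
\end{proof}

For a constant $K\ge6$, to be fixed later, let
\[
W=\big\{v\in\Omega_N:\ \max_i|v_i|^2>N/(3K)\big\}.
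\]
Constants which depend on $K$ will carry it as a subscript.

\begin{lem}\label{lem:gain}
If $N$ is large in terms of $K$, then
$\displaystyle\sum_{i<j}\int\tilde w_{ij}\ent_{ij}G\ge c_KN\log N\int_WG-C$.
\end{lem}

\begin{proof}
Let $g_{ij}=p\log_+R_{ij}$ if $\min(|v_i|,|v_j|)\le2$, and $g_{ij}=0$ otherwise. By Lemma \ref{lem:cap}, $Q_{ij}e^{g_{ij}}\le C$. At least $3N/4$ indices $j$ have $|v_j|\le2$, and for these $R_{ij}\ge|v_i|/3$ whenever $|v_i|>4$. Also $\tilde w_{ij}\le C(|v_i|^4+|v_j|^4)/N^2$. Consequently
\[
\sum_{i<j}\tilde w_{ij}(g_{ij}-C)\ge\frac1N\sum_i|v_i|^4\big(c\log_+|v_i|-C\big).
\]
Every summand on the right is bounded below by a constant, and on $W$ one of them exceeds $c_KN^2\log N$. The lemma follows from \eqref{var}.
\end{proof}

We come to the region which determines the constant.

\begin{lem}\label{lem:fast}
For large $N$ there is a system of weights $w^{(1)}_{ij}$ such that every $G$ supported in $X_1$ satisfies
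\[
\sum_{i<j}\int w^{(1)}_{ij}\ent_{ij}G\ge\kappa H(G)+cN\log N .
\]
\end{lem}

\begin{proof}
Let $J=\{2,\dots,N\}$. For $j\in J$ put $r=R_J/\sqrt{N-1}$ and $r_j=R_{J\setminus\{j\}}/\sqrt{N-1}$. Then $r_j\le r<1$ on $X_1$, and $r_j$ is constant on $1j$-fibres. Define
\[
\ell=\E\log\frac1r,\qquad \Lambda'=\E\avg_{j\ne k\in J}\log_+\frac r{\rho_{jk}},\qquad S'=\sum_{\{i,j\}\subset J}S_{ij},\qquad x=\avg_{j\in J}S_{1j}-p\ell .
\]

\emph{Step 1: the slow particles.} Given $v_1$, the other velocities range over a copy of $\Omega_{N-1}$ scaled by $r$. Apply Lemmas \ref{lem:chain} and \ref{lem:hardy} to the conditional densities. With $w'_{ij}=\min(1,200R_{ij}^2/R_J^2)$ we obtain
\begin{equation}\label{slow}
S_J\le n\Lambda'+\frac CNS'+CN,\qquad \sum_{\{i,j\}\subset J}\int w_{ij}'\ent_{ij}G\ge0.9\,p(N-1)\Lambda'-CN .
\end{equation}
We also need
\begin{equation}\label{means}
\E\avg_{j\ne k\in J}\log_+\frac{\rho_{jk}}r\le C,\qquad \E\avg_{j\in J}\log\frac r{r_j}\le C+\frac CN\Lambda' .
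\end{equation}
The first holds because the mean of $\rho_{jk}^2$ is at most $Cr^2$. For the second, note that $\sum_{j}(r^2-r_j^2)\le2r^2$, so at most three indices have $r_j^2<r^2/2$. For any $j$, the mean of $\rho_{kl}^2$ over distinct $k,l\in J\setminus\{j\}$ is at most $Cr_j^2$. Jensen's inequality then gives $\log(r/r_j)\le C+2\avg_{k\ne l\in J}\log_+(r/\rho_{kl})$, which we use for the exceptional indices.

\emph{Step 2: collisions of the fast particle.} Let $\chi(u)=\frac p2\log_+(1/u)-(p+1)\log_+u$. For a point $z\in\R^d$ put
\[
g=p\log\frac{R_{1j}}{r_j}+\chi\Big(\frac{|v_j-z|}{r_j}\Big).
\]
Lemma \ref{lem:cap} and a dyadic decomposition show that $Q_{1j}e^g\le C\sum_{m\in\mathbb Z}2^{mp}e^{\chi(2^m)}\le C$. So \eqref{var} applies to $g$. It applies equally if $z$ is random and independent of $v$ given the $1j$-fibre. As a function of $\log r_j$, $g$ has slope at most $1$, and $R_{1j}\ge c\sqrt N$ on $X_1$. Therefore
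\begin{equation}\label{star}
S_{1j}\ge p\ell+\frac p2\log N+\E\Big[\chi\Big(\frac{|v_j-z|}{r}\Big)-\log\frac r{r_j}\Big]-C .
\end{equation}
Take $z=0$ if $d=1$, and $z=v_k$ with $k\in J\setminus\{j\}$ if $d\ge2$. Averaging over $j,k$ and using \eqref{means}, we get for large $N$
\begin{equation}\label{excess}
x\ge\frac p2\log N+0.4\,p\Lambda'-C\ge0 .
\end{equation}

\emph{Step 3: the entropy of the fast particle.} We claim that
\begin{equation}\label{hfast}
-h(v_1)\le(d+1)\ell+C(x+\Lambda'+1)+CN^{-2}S' .
\end{equation}
If $d=1$, averaging Lemma \ref{lem:one}$(i)$ over $j$ gives $-h(v_1)\le2\ell+x+\Lambda'$.

If $d\ge2$, average Lemma \ref{lem:one}$(iii)$ over $j\in A\subset J$, and write $\delta_j=|v_j-v_j'|$. Since $R_{1j}\ge1$, it follows from \eqref{three1} that
\[
-h(v_1)\le(p+2)\ell+x+\Lambda'+\avg_j\E\log_+\frac r{\delta_j}+CN^{-2}S'+C,
\]
and $p+2=d+1$. To bound the remaining average, use \eqref{star} with $z=v_j'$:
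\[
\frac p2\avg_j\E\log_+\frac r{\delta_j}\le x+\avg_j\E\Big[(p+1)\log_+\frac{\delta_j}r+\log\frac r{r_j}\Big]+C .
\]
For $k\in J\setminus\{j\}$ we have $\delta_j\le|v_j-v_k|+|v_j'-v_k|$. The configurations $v$ and $v'$ have the same law, and they share $v_k$ and $r_j$. Hence
\[
\E\log_+\frac{\delta_j}r\le\E\log_+\frac{\delta_j}{r_j}\le2\,\E\Big[\log_+\frac{\rho_{jk}}r+\log\frac r{r_j}\Big]+\log2 .
\]
Now \eqref{means} completes the proof of \eqref{hfast}.

\emph{Step 4: conclusion.} By Lemma \ref{lem:marg}, the $\sigma$-density of $v_1$ is $r^{\,n-d-1}e^{O(N)}$. Thus \eqref{slow} and \eqref{hfast} give
\begin{align*}
H(G)=\Ent(Q_JG)+S_J&\le-h(v_1)+(n-d-1)\ell+CN+S_J\\
&\le n\ell+Cx+(n+C)\Lambda'+\frac CNS'+CN .
\end{align*}
We have $\kappa n=p(N-1)$ and $\sum_jS_{1j}=(N-1)(p\ell+x)$, so $\ell$ cancels in the difference:
\begin{align*}
\sum_{j\in J}S_{1j}-\kappa H(G)&\ge(N-1-C)x-\big(p(N-1)+C\big)\Lambda'-\frac CNS'-CN\\
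&\ge cN\log N-0.7\,p(N-1)\Lambda'-\frac CNS' .
\end{align*}
The last step uses \eqref{excess} and holds for large $N$. By the second inequality in \eqref{slow}, we may take $w^{(1)}_{1j}=1$ and $w^{(1)}_{ij}=\frac79w'_{ij}+C/N$ for $i,j\in J$.
\end{proof}

\section{Entropy Production and Villani's Conjecture}\label{sec:main}

We begin with the upper bound. Following the flow for a short time spares us from computing $D$ on a trial function.

\begin{lem}\label{lem:upper}
Let $N\ge2$, $0\le\gamma\le1$ and $0<\theta<1$. The infimum of $D(F)/H(F)$ over nonconstant regular symmetric densities $F\ge1-\theta$ is at most $2pN^{\gamma/2}/n$.
\end{lem}

\begin{proof}
In this proof constants may depend on $N$. Call the infimum $\Gamma$. Fix $v^*\in\Omega_N$ with $R_{\{2,\dots,N\}}(v^*)=0$, and let $\Sigma$ be the set of its permutations. Let $U$ be the $\epsilon$-neighbourhood of $\Sigma$ in $\Omega_N$, for the Euclidean distance. Let $U'\supset U$ be the $\epsilon$-neighbourhood of the union of the pair fibres through the points of $\Sigma$. Then $c\epsilon^n\le\sigma(U)\le C\epsilon^n$ and $\sigma(U')\le C\epsilon^{n-p}$. Put
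\[
L=\log\frac1\epsilon,\qquad g=L\big((n-p)\one_{U'}+p\one_U\big),\qquad F=1-\theta+\theta\frac{\one_U}{\sigma(U)} .
\]
We have $\int e^g\le C$, and $H(F)\le\theta nL+C$ by convexity.

If the same pair collides with the same outcome $\omega'$ in two configurations, their distance does not increase. So one collision cannot lead from $U$ out of $U'$. A point within $\epsilon$ of $v^*$ stays within $\epsilon$ of it unless particle $1$ takes part, and this happens at rate at most $2N^{\gamma/2}$. Hence $\mathcal Gg\ge-2pN^{\gamma/2}L$ on $U$. Since $\mathcal G$ is symmetric and bounded on $L^\infty$, the solution $F_t=e^{t\mathcal G}F$ satisfies, for $0\le t\le1$,
\[
H(F_t)\ge\int F_tg-\log\int e^g\ge\theta L\big(n-2pN^{\gamma/2}t-Ct^2\big)-C .
\]
On the other hand $F_t$ is regular, symmetric and at least $1-\theta$, so $H(F_t)\le e^{-\Gamma t}H(F)$. Dividing by $\theta L$ and letting $\epsilon\to0$ gives $n-2pN^{\gamma/2}t-Ct^2\le ne^{-\Gamma t}$. It remains to let $t\to0$.
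\end{proof}

\begin{thm}\label{thm:order}
For all $N\ge2$ and $0\le\gamma\le1$ we have $cN^{\gamma/2-1}\le\Gamma_N\le2pN^{\gamma/2}/n_N$.
\end{thm}

\begin{proof}
The upper bound is Lemma \ref{lem:upper}, and the lower bound for $N=2$ is Lemma \ref{lem:two}. Let $N\ge3$ and let $F$ be regular. Each pair lies in $N-2$ triples, so \eqref{three2} and Lemma \ref{lem:heat} give
\[
\sum_{i<j}\int R_{ij}\dis_{ij}F\ge c\sqrt N\,H(F).
\]
Now use $R_{ij}^\gamma\ge N^{(\gamma-1)/2}R_{ij}$. General densities are handled by truncation.
\end{proof}

For the exact constant we assemble the estimates of the last two sections.

\begin{lem}\label{lem:assemble}
If $N$ is large in terms of $d$ and $b$, every regular uneven density $F$ satisfies
\[
\cE:=\sum_{i<j}\int\dis_{ij}F\ge\kappa H(F)+2 .
\]
\end{lem}

\begin{proof}
Let $Y=\{\max_i|v_i|^2\le N/K\}$, and let $X_0$ be the complement of $Y\cup X_1\cup\dots\cup X_N$. Put $F_Y=F\one_Y$, $F_s=F\one_{X_s}$ for $0\le s\le N$, and $q=\int_WF$. Observe that a pair or triple fibre which is not contained in $Y$ is contained in $W$. Call a pair fibre \emph{low} if it misses $X_1\cup\dots\cup X_N$, and let $\cE_0$ be the part of $\cE$ which comes from low fibres.

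\emph{Step 1: the cells $X_s$.} For each $0\le s\le N$ there is a system of weights $w^{(s)}$ such that
\begin{equation}\label{cells}
\sum_{i<j}\int w_{ij}^{(s)}\ent_{ij}F_s\ge\kappa\Ent(F_s)+c_KN\log N\int F_s .
\end{equation}
For $s\ge1$ this is Lemma \ref{lem:fast}, by symmetry and homogeneity. For $s=0$ it follows from Lemma \ref{lem:chain}, the second part of Lemma \ref{lem:hardy}, and Lemma \ref{lem:gain}, with
\[
w^{(0)}_{ij}=\tfrac59w_{ij}+\tfrac1{10}\tilde w_{ij}+C/N\le0.7 .
\]

Let $\bar w_{ij}(v)$ be the largest of the numbers $w^{(s)}_{ij}(v)$ for which $X_s$ meets the $ij$-fibre through $v$, and let it be $0$ if there is no such $s$. Then $\bar w_{ij}\le1$ everywhere, $\bar w_{ij}\le0.7$ on low fibres, and $\bar w_{ij}=0$ outside $W$. For $l\geq1$, the fibre meets $X_l$ only if $v\in X_l$, or if $l\in\{i,j\}$ and $|v_i|^2+|v_j|^2>N/2$. Given $v$, the last inequality holds for at most $3N$ pairs. It follows that $\sum_{i<j}\bar w_{ij}\le CN$, and that a pair fibre meets at most four cells. By \eqref{split} and the first inequality of Lemma \ref{lem:two},
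\[
\sum_sw^{(s)}_{ij}\ent_{ij}F_s\le\bar w_{ij}\big(\dis_{ij}F+CQ_{ij}F\big).
\]
Summing \eqref{cells} over $s$ therefore gives
\begin{equation}\label{part1}
\cE-0.3\,\cE_0\ge\kappa\sum_{s=0}^N\Ent(F_s)+c_KN\log N\int_{Y^c}F-CNq .
\end{equation}

\emph{Step 2: the cell $Y$.} Consider a triple fibre which meets $Y$. On it $R_A^2\le3N/K$, and every particle has $|v_i|^2\le3N/K\le N/2$. So all the pair fibres inside it are low. By \eqref{three2} and $R_{ij}\le R_A$, we have $\ent_AF\le C\sum_{\{i,j\}\subset A}Q_A\dis_{ij}F$.

If the fibre lies in $Y$, then $\ent_AF_Y=\ent_AF$. Otherwise $\ent_AF_Y\le\ent_AF+(\log2)Q_AF$, and on the fibre $\sum_{i\in A}|v_i|^2>N/K$. A point lies on at most $3KN^2$ fibres of this second kind, and on none if it is outside $W$. Lemma \ref{lem:heat} now gives
\[
\Ent(F_Y)\le\frac{C}{N\sqrt K}\sum_{|A|=3}S_A(F_Y)\le\frac C{\sqrt K}\,\cE_0+C_KNq .
\]
In the same way, Lemma \ref{lem:gain}, \eqref{split} and the second inequality of Lemma \ref{lem:two} give
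\[
c_KN\log N\int_WF_Y\le\sum_{i<j}\int\tilde w_{ij}\ent_{ij}F_Y+C\le C\cE_0+CNq+C .
\]
Together these imply
\begin{equation}\label{part2}
0.3\,\cE_0\ge c\sqrt K\Ent(F_Y)+c_KN\log N\int_WF_Y-C_KNq-C .
\end{equation}

\emph{Step 3: conclusion.} Add \eqref{part1} and \eqref{part2}, and use \eqref{split} and $q=\int_{Y^c}F+\int_WF_Y$. For $N$ large in terms of $K$, the terms $C_KNq$ are absorbed and
\[
\cE-\kappa H(F)\ge\big(c\sqrt K-1\big)\Ent(F_Y)+c_K\,q\,N\log N-C,
\]
where $c$ and $C$ do not depend on $K$. Fix $K$ so large that $c\sqrt K-1\ge24(C+2)$. If $q\ge\frac14$, the right side exceeds $2$ for large $N$. If $q<\frac14$, then $\int F_Y\ge\frac34$, and the density $F_Y/\int F_Y$ is at most $\frac23$ on a set of measure at least $\frac12$. Its $L^1$ distance from $1$ is then at least $\frac13$. Pinsker's inequality gives $\Ent(F_Y)\ge\frac1{24}$, and again the right side is at least $2$.
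\end{proof}

\begin{thm}\label{thm:exact}
Let $\gamma=0$. There is $N_0=N_0(d,b)$ such that $\Gamma_N=2p/n_N$ for all $N\ge N_0$.
\end{thm}

\begin{proof}
Since $\kappa\le1$, Lemma \ref{lem:assemble} verifies the hypothesis of Theorem \ref{thm:defect} for $\cL=\sum_{i<j}(I-B_{ij})$. Hence every density satisfies
\[
D(F)\ge\frac{2\kappa}{N-1}H(F)=\frac{2p}{n}H(F).
\]
Lemma \ref{lem:upper} shows that this constant cannot be improved.
\end{proof}

\section{Final Remarks}\label{sec:final}

The densities in Lemma \ref{lem:upper} satisfy $\|F-1\|_1\le2\theta$, and $\theta$ is at our disposal. With $\theta=e^{-N}$, every moment of $v_1$ differs from its equilibrium value by an amount which vanishes as $N\to\infty$. So Theorems \ref{thm:order} and \ref{thm:exact} remain true if the infimum is restricted by any such uniform moment bound. In particular, a bound on the fourth moment does not by itself improve $\Gamma_N$, which answers a question in \cite{Einav1}. The inequalities of \cite{CCE} use moments together with conditions on $\log F$.

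The threshold $N_0$ must depend on $b$. Indeed, fix $N$ and a smooth positive nonconstant $F$, and let $b$ concentrate on small angles. Then $D(F)\to0$ while $H(F)$ does not change. For $b\equiv1$ it is natural to expect the formula of Theorem \ref{thm:exact} for every $N\ge2$. For $d=1$ this is the theorem of \cite{GWX}, which also follows from Lemma \ref{lem:upper} and Villani's lower bound. For $d\ge2$ we have not proved it in the range $3\le N<N_0$. Our $N_0$ is not explicit, because of the compactness argument in Lemma \ref{lem:three}.

For $\gamma>0$ we have determined the order of $\Gamma_N$ but not the constant. Collisions inside a tight cluster of slow particles are then rare, and the proof of Lemma \ref{lem:fast} relies on them.

\appendix
\section{Helpful Computations}

\begin{lem}[One particle marginals]\label{lem:marg}
Let $Z_m(R)=a_m|\Sp^{n_m}|R^{n_m-1}$, where $a_m=1$ if $d=1$ and $a_m=m^{-d/2}$ if $d\ge2$. If $|A|=m\ge3$ and $k\in A$, then under the uniform measure on an $A$-fibre $v_k$ has density
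\[
\pi_A(v_k)=\frac{Z_{m-1}(R_{A\setminus\{k\}})}{Z_m(R_A)} .
\]
Moreover $|\log Z_m(\sqrt m)|\le Cm$, and $\pi_A\le CR_A^{-d}$ if $m=3$.
\end{lem}

\begin{proof}
Let $u=v_k$ if $d=1$ and $u=\sqrt{m/(m-1)}\,(v_k-\bar v_A)$ if $d\ge2$. Then $u$ consists of $d$ orthonormal coordinates of $P_Av$, and $R_A^2=|u|^2+R_{A\setminus\{k\}}^2$. On a $\nu$-dimensional sphere of radius $R$, such a block of coordinates has density
\[
\frac{|\Sp^{\nu-d}|}{|\Sp^\nu|}\,\frac{(R^2-|u|^2)^{(\nu-d-1)/2}}{R^{\nu-1}} .
\]
Since $n_m-d=n_{m-1}$, the formula follows. The two bounds follow from Stirling's formula and from $R_{A\setminus\{k\}}^{p-1}\le R_A^{p-1}$.
\end{proof}

\begin{lem}[Small caps]\label{lem:cap}
For $z\in\R^d$ and $s>0$ we have $Q_{ij}\one_{\{|v_j-z|\le s\}}\le C(s/R_{ij})^p$. If $d=1$, we assert this for $z=0$ only.
\end{lem}

\begin{proof}
If $d=1$, then $v_j=R_{ij}\sin\vartheta$ with $\vartheta$ uniform. If $d\ge2$, then $v_j$ is uniform on a $p$-dimensional sphere of radius $R_{ij}/\sqrt2$, and the event is a cap of diameter at most $2s$.
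\end{proof}

\begin{lem}[Triples span]\label{lem:wedge}
For $N\ge3$ and $v,\xi\in V_N$,
\[
\sum_{|A|=3}|P_Av\wedge P_A\xi|^2\ge\frac{N-2}9\,|v\wedge\xi|^2 ,
\]
where $|v\wedge\xi|^2=|v|^2|\xi|^2-(v\cdot\xi)^2=\frac12\|v\otimes\xi-\xi\otimes v\|^2$.
\end{lem}

\begin{proof}
For $d=1$ the left side equals $(N-2)|v\wedge\xi|^2$, since each pair lies in $N-2$ triples.

For $d\ge2$, the tensor $v\otimes\xi-\xi\otimes v$ consists of $d^2$ matrices of size $N\times N$ with zero row and column sums. Let $\Pi_A$ be the projection of $\R^N$ onto the vectors which are supported in $A$ and have sum zero. It suffices to show that every such matrix $M$ satisfies
\[
\sum_{|A|=3}\|\Pi_AM\Pi_A\|^2\ge\frac{N-2}9\|M\|^2
\]
in the Hilbert--Schmidt norm. The symmetric and antisymmetric parts can be treated separately.

If $M$ is symmetric, let $M'_{ij}=M_{ii}+M_{jj}-2M_{ij}$. Then $|M'_{ij}|\le2\|\Pi_AM\Pi_A\|$ for $i,j\in A$, and $\Pi_{[N]}M'\Pi_{[N]}=-2M$. So the sum is at least $\frac{N-2}{24}\|M'\|^2\ge\frac{N-2}6\|M\|^2$.

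If $M$ is antisymmetric, let $t_{ijk}=M_{ij}+M_{jk}+M_{ki}$. Then $\|\Pi_AM\Pi_A\|^2=\frac23t_{ijk}^2$ for $A=\{i,j,k\}$, and $\sum_kt_{ijk}=NM_{ij}$. By the Cauchy--Schwarz inequality, the sum equals $\frac19\sum_{i,j,k}t_{ijk}^2\ge\frac N9\|M\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} H. Brezis and F. E. Browder, A general principle on ordered sets in nonlinear functional analysis, \emph{Adv. Math.} 21 (1976), 355--364.

\bibitem{Caputo} P. Caputo, On the spectral gap of the Kac walk and other binary collision processes, \emph{ALEA} 4 (2008), 205--222.

\bibitem{CS} P. Caputo and J. Salez, Entropy factorization via curvature, arXiv:2407.13457.

\bibitem{Carleman} T. Carleman, \emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksell, Uppsala, 1957.

\bibitem{CCE} E. A. Carlen, M. C. Carvalho and A. Einav, Entropy production inequalities for the Kac walk, \emph{Kinet. Relat. Models} 11 (2018), 219--238.

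\bibitem{CCLLV} E. A. Carlen, M. C. Carvalho, J. Le Roux, M. Loss and C. Villani, Entropy and chaos in the Kac model, \emph{Kinet. Relat. Models} 3 (2010), 85--122.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolution, \emph{Acta Math.} 191 (2003), 1--54.

\bibitem{CGL} E. A. Carlen, J. S. Geronimo and M. Loss, Determination of the spectral gap in the Kac model for physical momentum and energy-conserving collisions, \emph{SIAM J. Math. Anal.} 40 (2008), 327--364.

\bibitem{CLL} E. A. Carlen, E. H. Lieb and M. Loss, A sharp analog of Young's inequality on $S^N$ and related entropy inequalities, \emph{J. Geom. Anal.} 14 (2004), 487--520.

\bibitem{Einav1} A. Einav, On Villani's conjecture concerning entropy production for the Kac master equation, \emph{Kinet. Relat. Models} 4 (2011), 479--497; arXiv:1009.3237.

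\bibitem{Einav2} A. Einav, A counter example to Cercignani's conjecture for the $d$ dimensional Kac model, \emph{J. Stat. Phys.} 148 (2012), 1076--1103; arXiv:1204.6031.

\bibitem{GWX} F. Gao, S. Wang and X. Xia, Villani's conjecture for Kac's walk, arXiv:2609.22675 (2026).

\bibitem{Jan} E. Janvresse, Spectral gap for Kac's model of Boltzmann equation, \emph{Ann. Probab.} 29 (2001), 288--304.

\bibitem{Kac} M. Kac, Foundations of kinetic theory, \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol. III (1956), 171--197.

\bibitem{LY} S.-L. Lu and H.-T. Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics, \emph{Comm. Math. Phys.} 156 (1993), 399--433.

\bibitem{McKean} H. P. McKean, An exponential formula for solving Boltzmann's equation for a Maxwellian gas, \emph{J. Combin. Theory} 2 (1967), 358--382.

\bibitem{MW} C. E. Mueller and F. B. Weissler, Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere, \emph{J. Funct. Anal.} 48 (1982), 252--283.

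\bibitem{Rothaus} O. S. Rothaus, Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 64 (1985), 296--313.

\bibitem{Villani} C. Villani, Cercignani's conjecture is sometimes true and always almost true, \emph{Comm. Math. Phys.} 234 (2003), 455--490.

\end{thebibliography}

\end{document}
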